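\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[The Weyl law without regularity]{The Weyl law for transmission eigenvalues\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transmission eigenvalue problem for two elliptic equations with the same second order part. We prove the Weyl law on every bounded open set and for bounded measurable coefficients, provided that near the boundary the contrast stays away from zero and is locally of one sign. In this generality infinitely many eigenvalues can lie on a non-real ray, so the proof cannot rest on a wedge containing almost all of the spectrum. It uses a resolvent estimate on one ray and a perturbation determinant. We also obtain a remainder estimate, and the completeness of the generalized eigenfunctions in three settings, which include Lipschitz domains in dimensions two and three.
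\end{abstract}

\maketitle

\section{Introduction}

Transmission eigenvalues arise in inverse scattering, where they are tied to the loss of injectivity of the far field operator of an inhomogeneous medium. The underlying problem is not self-adjoint. The basic questions concern the discreteness of the spectrum, its location, the growth of its counting function, and the completeness of the generalized eigenfunctions. See \cite{CCH,CV} for the background.

We first fix the setting. Let $\Omega\subset\R^d$, $d\ge2$, be a nonempty bounded open set, and put
\[
\Gamma=\partial\Omega,\qquad \delta(x)=\dist(x,\Gamma),\qquad \Omega_r=\{x\in\Omega:\delta(x)<r\}.
\]
Let $A$ be a measurable real symmetric matrix field and let $\Sigma_1,\Sigma_2$ be measurable real functions such that, for some $\Lambda\ge1$,
\begin{equation}\label{H1}
\Lambda^{-1}I\le A\le\Lambda I,\qquad \Lambda^{-1}\le\Sigma_1,\Sigma_2\le\Lambda\qquad\text{a.e. in }\Omega .
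\end{equation}
We assume that the contrast $q=\Sigma_1-\Sigma_2$ satisfies
\begin{equation}\label{H2}
\sigma q\ge\Lambda^{-1}\ \text{ a.e. in }\Omega_\tau,\quad\text{for some $\tau>0$ and some locally constant }\sigma:\Omega_\tau\to\{\pm1\}.
\end{equation}
For $\Sigma_1,\Sigma_2\in C(\bar\Omega)$ this amounts to $\Sigma_1\ne\Sigma_2$ on $\Gamma$. With $L=-\operatorname{div}(A\nabla\,\cdot)$, the transmission eigenvalue problem is
\begin{equation}\label{ITE}
Lu_1=\lambda\Sigma_1u_1,\quad Lu_2=\lambda\Sigma_2u_2\ \text{ in }\Omega,\qquad u_1-u_2=A\nabla(u_1-u_2)\cdot\nu=0\ \text{ on }\Gamma .
\end{equation}
To give a meaning to the boundary conditions, let
\[
\cV=\{v\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega):Lv\in L^2(\Omega)\}
\]
with the graph norm, and let $\cV_0$ be the closure in $\cV$ of its compactly supported elements. We require $u_1,u_2\in\cV$ and $u_1-u_2\in\cV_0$. If $A$ is Lipschitz, then $\cV_0=H^2_0(\Omega)$ and this is the usual formulation. For $\lambda\neq0$, the substitution $(u,v)=(u_1-u_2,\lambda u_2)$ turns \eqref{ITE} into the eigenvalue problem for
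\[
\cB(u,v)=\big(\Sigma_1^{-1}(Lu-qv),\ \Sigma_2^{-1}Lv\big),\qquad (u,v)\in\cV_0\times\cV .
\]
Multiplicities and generalized eigenfunctions are those of $\cB$. This agrees with \cite{FN}: up to the signs of $\lambda$ and of the components, the operator $T_\lambda$ used there is the resolvent of $\cB$.

For $A=I$, the discreteness of the spectrum under a condition of the form \eqref{H2} is due to Sylvester \cite{Sy}; see also \cite{Ki,NN1}. The Weyl law and the completeness have required much more. For smooth isotropic media, the leading term was found by Faierman \cite{Fa} and Robbiano \cite{R2}, and completeness was proved in \cite{BP,R1}. In the same setting, the results of Petkov and Vodev \cite{PV} and Vodev \cite{V1} give the remainder $O(t^{(d-1)/2+\eps})$. Vodev \cite{V2} also obtained parabolic eigenvalue-free regions in smooth domains, for isotropic coefficients that are Lipschitz near $\Gamma$ and have $C^\mu$ traces, $\mu\ge2$. H.-M. Nguyen and Q.-H. Nguyen \cite{NN2} treated continuous coefficients under the complementing condition, which fails for \eqref{ITE}.

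The closest result is that of Fornerod and Nguyen \cite{FN}. They proved the Weyl law and the completeness for \eqref{ITE} when $\Omega$ is of class $C^3$, $A\in C^2(\bar\Omega)$ and $\Sigma_1,\Sigma_2\in C^1(\bar\Omega)$. The recent survey \cite[Section 2.2]{CV} records the resulting gap. Discreteness, and the existence of infinitely many real eigenvalues, are known for $A=I$ with Lipschitz boundaries and bounded coefficients, whereas the Weyl law and the completeness are stated for $C^3$ boundaries and $C^1$ coefficients.

Our main result removes every regularity assumption from the Weyl law. Let $(\lambda_j)$ be the eigenvalues of $\cB$, repeated according to algebraic multiplicity, and for $0<\theta\le\pi/2$ set
\[
\cN(t)=\#\{j:|\lambda_j|\le t\},\qquad \cN_\theta(t)=\#\{j:0<|\lambda_j|\le t,\ |\arg\lambda_j|\ge\theta\}.
\]

\begin{theorem}\label{thm1}
Assume \eqref{H1} and \eqref{H2}. The spectrum of $\cB$ consists of isolated eigenvalues of finite algebraic multiplicity, and, as $t\to+\infty$,
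\[
\cN(t)={\bf c}\,t^{d/2}+o(t^{d/2}),\qquad
{\bf c}=\frac1{(2\pi)^d}\sum_{\ell=1}^2\int_\Omega\big|\{\xi\in\R^d:A(x)\xi\cdot\xi<\Sigma_\ell(x)\}\big|\,dx .
\]
Moreover, $\cN_\theta(t)=o(t^{d/2})$ for every $\theta$.
\end{theorem}

We derive this from a quantitative comparison. Let $\cN_0(t)$ be the total number of eigenvalues $\le t$ of the two Dirichlet problems $Lw=\lambda\Sigma_\ell w$, $w\in H^1_0(\Omega)$, $\ell=1,2$. The size of the boundary layer is measured by
\[
\fm(t)=t^{d/2}\int_\Omega\big(1+t^{1/2}\delta(x)\big)^{-2}dx .
\]

\begin{theorem}\label{thm2}
Assume \eqref{H1} and \eqref{H2}, and let $\alpha>0$. There are $C,t_0>0$ such that, for $t\ge t_0$ and $0<\eps<1$,
\begin{gather}
\cN_0((1-\eps)t)-C\eps^{-1-\alpha}\fm(t)\le\cN(t)\le\cN_0((1+\eps)t)+C\eps^{-1-\alpha}\fm(t),\label{comp}\\
\#\{j:|\lambda_j|\le t,\ \dist(\lambda_j,[0,\infty))>\eps t\}\le C\eps^{-1-\alpha}\fm(t).\label{off}
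\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item[(i)] If $|\Omega_r|=O(r^{d-s})$ with $d-1\le s\le d$, then $\cN_\theta(t)=O(t^{s/2})$ for every $\theta$.
\item[(ii)] If $\Omega$, $A$, $\Sigma_1$, $\Sigma_2$ are Lipschitz, then $\cN(t)={\bf c}\,t^{d/2}+O(t^{d/2-1/4+\alpha})$ for every $\alpha>0$.
\end{enumerate}
\end{corollary}

Part (ii) applies in particular under the assumptions of \cite{FN}, where the remainder is $o(t^{d/2})$. Under those assumptions $\cN_\theta$ is bounded. This is false in our setting, and the exponent in (i) cannot be lowered in general.

\begin{proposition}\label{pro-ex}
Let $d=3$, $A=I$, $\Sigma_1=9/4$, $\Sigma_2=1$ and $2<s<3$. There is a bounded open set with $|\Omega_r|=O(r^{3-s})$ for which one non-real ray contains at least $ct^{s/2}$ eigenvalues of modulus $\le t$, for some $c>0$ and all large $t$.
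\end{proposition}

We turn to completeness. Call a bounded measurable function $a$ \emph{continuous at $\Gamma$} if $\|a-\tilde a\|_{L^\infty(\Omega_r)}\to0$ as $r\to0$ for some $\tilde a\in C(\bar\Omega)$. This is no restriction on $a$ in any compact subset of $\Omega$.

\begin{theorem}\label{thm3}
Assume \eqref{H1} and \eqref{H2}. The generalized eigenfunctions of $\cB$ span a dense subspace of $L^2(\Omega)\times L^2(\Omega)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d=2$ and $|\Omega_r|=O(r)$, for instance when $\Omega$ is Lipschitz;
\item[(b)] $\Sigma_1/\Sigma_2$ is continuous at $\Gamma$, and $\Omega$ is a Lipschitz domain in $\R^3$ or a simply connected domain in $\R^2$;
\item[(c)] $d\ge2$, $\Omega$ is of class $C^1$, and $A,\Sigma_1,\Sigma_2$ are continuous at $\Gamma$.
\end{enumerate}
In case (c), $\cN_\theta$ is bounded for every $\theta$.
\end{theorem}

\begin{remark}
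Case (c) contains the completeness theorem of \cite{FN}. In (a) all the coefficients are merely measurable, and in (b) so is $A$. We have not been able to decide whether completeness holds under \eqref{H1} and \eqref{H2} alone. Nor do we claim that the exponent $1/4$ in Corollary \ref{cor} is optimal.
\end{remark}

The proof in \cite{FN} combines $L^p$ regularity, resolvent estimates on all non-real rays, and a Tauberian theorem. We use only an $L^2$ estimate on the negative axis. It shows that a high power of the resolvent differs from its Dirichlet counterpart by an operator that behaves as if it had rank $\fm(t)$. The corresponding perturbation determinant is then bounded above off the real axis, and bounded below at one point. By subharmonicity its logarithm is of size $\fm(t)$ in the mean, which is enough to count its zeros wherever they lie.

Several ingredients are borrowed. The triangular operator $\cB$ comes from \cite{Sy,R1}, and its scaling and the form of its adjoint appear in \cite{R2,FN}. The multipliers used on the negative axis are in the spirit of \cite{Sy,Ki,NN1}. The comparison of counting functions through determinants goes back to Markus and Matsaev \cite{MM}. It was applied to transmission eigenvalues in \cite{PV}, together with eigenvalue-free regions; related bounds for zeros are in \cite{BGK}. The Phragm\'en--Lindel\"of approach to completeness is classical \cite{Ag,GK}.

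Section \ref{s2} collects notation and preliminary facts. Section \ref{s3} contains the resolvent estimates. The results on the counting function are proved in Section \ref{s4}, and Theorem \ref{thm3} in Section \ref{s5}.

\section{Notations and preliminaries}\label{s2}

We write $\|\cdot\|$ for $L^2(\Omega)$ norms and for operator norms. The operator $\cB$ acts in
\[
\cH=L^2(\Omega,\Sigma_1dx)\times L^2(\Omega,\Sigma_2dx),
\]
whose norm is equivalent to the unweighted one. Throughout, $h=t^{-1/2}\in(0,1]$, constants do not depend on $h$, and $W_a$ is the multiplication by $e^{a\delta/h}$.

By Caccioppoli's inequality, $\cV$ is complete and embeds continuously in $H^1_{\rm loc}(\Omega)$. For compactly supported $u\in\cV$ one has $\int A\nabla u\cdot\nabla\bar u=\int Lu\,\bar u$, so $\cV_0$ embeds continuously in $H^1_0(\Omega)$. Let $u\in\cV_0$, $v\in\cV$, and let $\eta$ be bounded and locally Lipschitz in $\Omega$, with $\nabla\eta$ compactly supported in $\Omega$. Then
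\begin{equation}\label{green}
\int_\Omega\eta\,(\bar v\,Lu-u\,L\bar v)=\int_\Omega A\nabla\eta\cdot(\bar v\nabla u-u\nabla\bar v).
\end{equation}
This is immediate when $u$ has compact support, and follows in general by density. In the same way,
\begin{equation}\label{ext}
\int_\Omega A\nabla u\cdot\nabla\varphi=\int_\Omega Lu\,\varphi\qquad\text{for }u\in\cV_0,\ \varphi\in C_c^\infty(\R^d).
\end{equation}

\begin{lemma}
The operators $L|_{\cV_0}$ and $L|_{\cV}$ are closed, densely defined, and adjoint to each other in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Suppose that $v,g\in L^2(\Omega)$ satisfy $(Lu,v)=(u,g)$ for all $u\in\cV_0$. We show that $v\in\cV$ and $Lv=g$. Let $G$ be the inverse of the Dirichlet realization of $L$. Replacing $v$ by $v-Gg$, we may assume $g=0$.

Let $O\Subset\Omega$ be open, and let $N$ be the closed subspace of $L^2(O)$ formed by the $H^1_{\rm loc}(O)$ solutions of $Lw=0$. Take $f\in L^2(O)$ orthogonal to $N$, extended by zero. If $\psi\in L^2(\Omega)$ vanishes in $O$, then $G\psi|_O\in N$, so $(Gf,\psi)=(f,G\psi)=0$. Hence $Gf$ vanishes outside $O$ and belongs to $\cV_0$, which gives $(f,v)=(LGf,v)=0$. Thus $v|_O\in N$ for every $O$, as required.

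The case $v=0$ shows that $\cV_0$ is dense. Together with \eqref{green} for $\eta=1$, we get $(L|_{\cV_0})^*=L|_\cV$. Since $L|_{\cV_0}$ is closed, the lemma follows.
\end{proof}

On $\cV_0\times\cV$ define
\[
\cB_h(u,v)=\big(\Sigma_1^{-1}(h^2Lu-qv),\ \Sigma_2^{-1}h^2Lv\big).
\]
Then $\cB_h=h^2S_h\cB S_h^{-1}$ with $S_h=\operatorname{diag}(1,h^2)$, and therefore
\begin{equation}\label{scale}
\|(\cB-\lambda)^{-1}\|\le\|(\cB_h-h^2\lambda)^{-1}\|.
\end{equation}
A tilde on an operator indicates that $\Sigma_1$ and $\Sigma_2$ have been exchanged. All our hypotheses are invariant under this exchange. The off-diagonal entry of $\cB_h$ is bounded, so the lemma gives
\begin{equation}\label{adj}
\cB_h^*=J^{-1}\widetilde\cB_hJ,\qquad J(f,g)=(g,-f).
\end{equation}

For a compact operator $K$ with singular values $s_j(K)$, put $\|K\|_p^p=\sum_js_j(K)^p$, $0<p<\infty$. We use the H\"older and quasi-triangle inequalities for these quantities. If $K$ is of trace class, then \cite[Chapter IV and Theorem V.5.1]{GK}
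\begin{equation}\label{det}
|\det(I-K)|\le\prod_j(1+s_j(K)),\qquad |\det(I-K)|\,\|(I-K)^{-1}\|\le\prod_j(1+s_j(K)),
\end{equation}
the second inequality holding when $I-K$ is invertible.

Set $\gamma=d+1$. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} states that $\|a(x)b(-i\nabla)\|_\gamma\le C\|a\|_{L^\gamma}\|b\|_{L^\gamma}$ on $L^2(\R^d)$. Let $Z:L^2(\Omega)\to H^1_0(\Omega)$ satisfy $\|Zf\|+\|h\nabla Zf\|\le C\|f\|$. Extending by zero, $(1-h^2\Delta)^{1/2}Z$ is uniformly bounded. Taking $b=(1+h^2|\xi|^2)^{-1/2}$, we find that $\|Z\|_\gamma<\infty$ and that, for $c>0$,
\begin{equation}\label{KSS}
\|W_{-c}Z\|_\gamma^\gamma\le Ch^{-d}\int_\Omega e^{-c\gamma\delta/h}\le C_c\,\fm(t).
\end{equation}

Finally, dominated convergence and a dyadic decomposition in $\delta$ give
\begin{equation}\label{msize}
\fm(t)=o(t^{d/2}),\qquad\text{and}\qquad \fm(t)=O(t^{s/2})\ \text{ if }|\Omega_r|=O(r^{d-s}),\ d-1\le s\le d .
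\end{equation}

\section{Well-posedness along rays}\label{s3}

We call $\omega$, with $|\omega|=1$, a \emph{regular direction} if $\cB_h-\omega$ has a uniformly bounded inverse for all small $h$. By a Neumann series, the set of regular directions is open. Here is the result of this section; only part (i) is used for the Weyl law.

\begin{proposition}\label{pro-reg}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item[(i)] The direction $-1$ is regular.
\item[(ii)] In case (b) of Theorem \ref{thm3}, the directions $\pm i$ are regular.
\item[(iii)] In case (c) of Theorem \ref{thm3}, every direction $\omega\ne1$ is regular.
\end{enumerate}
\end{proposition}

\subsection{Interior estimates}
For $U=(u,v)$ and $F=(f,g)\in[L^2(\Omega)]^2$, consider the system
\begin{equation}\label{sys}
h^2Lu-\omega\Sigma_1u-qv=\Sigma_1f,\qquad h^2Lv-\omega\Sigma_2v=\Sigma_2g .
\end{equation}

\begin{lemma}\label{lem-int}
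Let $|\omega|=1$, $\omega\ne1$. There are $C>0$ and $\kappa\in(0,1]$, depending only on $\Lambda$ and $\omega$, such that every solution $U\in\cV\times\cV$ of \eqref{sys} satisfies
\begin{align}
\|U\|_{L^2(\Omega\setminus\Omega_{2r})}+\|h\nabla U\|_{L^2(\Omega\setminus\Omega_{2r})}&\le C\big(\|F\|+hr^{-1}\|U\|\big),&&r>0,\label{i1}\\
\|W_aU\|&\le C\big(\|W_aF\|+\|U\|\big),&&0\le a\le\kappa .\label{i2}
\end{align}
If in addition $u\in H^1_0(\Omega)$, then
\begin{equation}\label{i3}
\|h\nabla(W_au)\|\le C\big(\|W_aF\|+\|W_aU\|\big),\qquad |a|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be Lipschitz with compact support in $\Omega$. Test the second equation with $\phi^2\bar v$, and then the first with $\phi^2\bar u$. Since $|x-\omega y|\ge c_\omega(x+y)$ for $x,y\ge0$, Young's inequality gives
\[
\|\phi U\|+\|\phi h\nabla U\|\le C\big(\|\phi F\|+h\||\nabla\phi|U\|\big).
\]
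The choice $\phi=\min\{1,(\delta/r-1)_+\}$ yields \eqref{i1}. For $\phi=(e^{a\delta/h}-e^a)_+$ we have $h|\nabla\phi|\le a(\phi+e^a)$ and $e^{a\delta/h}\le\phi+e^a$. This yields \eqref{i2} when $C\kappa\le1/2$. For \eqref{i3}, test the first equation with $W_{2a}\bar u\in H^1_0(\Omega)$.
\end{proof}

\subsection{Proof of Proposition \ref{pro-reg}}
It suffices to prove
\begin{equation}\label{apriori}
\|U\|\le C\|F\|
\end{equation}
for small $h$ and all solutions $U\in\cV_0\times\cV$ of \eqref{sys}. Indeed, by \eqref{adj} and complex conjugation, the closed operator $\cB_h-\omega$ and its adjoint are then both bounded below. Put
\[
\cE=\|U\|\|F\|+\|F\|^2+h\|U\|^2,\qquad Q=h^2A\nabla u\cdot\nabla\bar u .
\]
For small $h$, the inequality $\|U\|^2\le C\cE$ implies \eqref{apriori}.

\medskip\noindent{\it Step 1: two identities.}
By \eqref{i3}, $\|h\nabla u\|\le C(\|U\|+\|F\|)$. By \eqref{i1}, for each fixed $r>0$,
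\begin{equation}\label{inner}
\int_{\Omega\setminus\Omega_r}|U|^2+|h\nabla U|^2\le C_r\,\cE .
\end{equation}
Let $\chi=\min\{1,(2-4\delta/\tau)_+\}$. Let $\chi_\pm$ equal $\chi$ on $\{\sigma=\pm1\}$ and $0$ elsewhere. These functions are locally Lipschitz in $\Omega$, with gradients supported in $\{\tau/4\le\delta\le\tau/2\}$. Multiply \eqref{green} by $h^2$ and insert \eqref{sys}. The right-hand side is $O(h\|U\|(\|U\|+\|F\|))$, so
\begin{equation}\label{I1}
\int_\Omega\eta\,\big(q|v|^2+(\omega\Sigma_1-\bar\omega\Sigma_2)u\bar v\big)=O(\cE),\qquad\eta\in\{\chi_+,\chi_-,\sigma\chi\}.
\end{equation}
Testing the first equation with $\eta\bar u$ gives, for every fixed real $\eta\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{I2}
\int_\Omega\eta\,\big(Q-\omega\Sigma_1|u|^2-qv\bar u\big)=O(\cE).
\end{equation}

\medskip\noindent{\it Step 2: proof of (i).}
Let $\omega=-1$ and take real parts. Add \eqref{I1} to \eqref{I2} for $\eta=\chi_+$, and subtract \eqref{I1} from \eqref{I2} for $\eta=\chi_-$. We obtain
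\[
\int_\Omega\chi_+\big(Q+\Sigma_2|u|^2+q|v-u|^2\big)=O(\cE),\qquad
\int_\Omega\chi_-\big(Q+\Sigma_1|u|^2-q|v|^2\big)=O(\cE).
\]
By \eqref{H2}, $\int\chi|U|^2\le C\cE$. With \eqref{inner} this gives $\|U\|^2\le C\cE$, which proves (i).

\medskip\noindent{\it Step 3: reduction to a boundary layer.}
Let $\omega\ne1$. From \eqref{I1} with $\eta=\sigma\chi$ and from \eqref{inner} we get $\|v\|^2\le C(\|u\|\|v\|+\cE)$. Hence $\|U\|\le C(\|u\|+\|F\|)$ for small $h$. Now apply \eqref{i1} with $2r=Mh$. If $M$ is fixed large enough, the resulting term $CM^{-1}\|U\|$ is absorbed, and
\begin{equation}\label{layer}
\|U\|\le C\big(\|u\|_{L^2(\Omega_{Mh})}+\|F\|\big).
\end{equation}

\medskip\noindent{\it Step 4: proof of (ii).}
By conjugation we may take $\omega=i$. Hardy's inequality $\|u/\delta\|\le C\|\nabla u\|$ holds on $H^1_0(\Omega)$ for Lipschitz domains and for simply connected planar domains \cite{An}. So \eqref{layer} gives
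\begin{equation}\label{hardy}
\|U\|\le C\big(\|h\nabla u\|+\|F\|\big).
\end{equation}
On $\Omega_\tau$ set $b=(\Sigma_1+\Sigma_2)/|q|\ge1$, so that $bq=\sigma(\Sigma_1+\Sigma_2)$. The imaginary part of \eqref{I1} with $\eta=\sigma\chi$ reads
\[
\operatorname{Re}\int_\Omega\chi\,bq\,u\bar v=O(\cE).
\]
The function $b$ depends only on $\Sigma_1/\Sigma_2$, and this ratio stays away from $1$ on $\Omega_\tau$. Hence for each $\eps>0$ there is a Lipschitz function $b_\eps\ge1$ with $|b-b_\eps|\le\eps$ a.e. in some $\Omega_r$, $r=r(\eps)$. The real part of \eqref{I2} with $\eta=\chi b_\eps$, together with \eqref{inner}, gives
\[
\int_\Omega\chi Q\le\operatorname{Re}\int_\Omega\chi\,(b_\eps-b)\,q\,v\bar u+C_\eps\cE\le C\eps\|U\|^2+C_\eps\cE ,
\]
where $C$ does not depend on $\eps$. By \eqref{inner} and \eqref{hardy}, $\|U\|^2\le C\eps\|U\|^2+C_\eps\cE$. Choosing $\eps$ small proves (ii).

\medskip\noindent{\it Step 5: proof of (iii).}
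If \eqref{apriori} fails, there are $h_n\to0$ and solutions with $\|U_n\|=1$ and $\|F_n\|<\eps_n\to0$. By \eqref{layer}, $\|u_n\|_{L^2(\Omega_{Mh_n})}\ge c>0$ for large $n$. Extend all functions by zero, and set
\[
e_n=|U_n|^2+|h_n\nabla u_n|^2+\eps_n^{-2}|F_n|^2,\qquad w(y)=(1+|y|)^{-d-1}.
\]
Then $\int e_n\le C$. As functions of $z\in\R^d$, the quantities
\[
\int w\Big(\frac{x-z}{h_n}\Big)e_n(x)\,dx\qquad\text{and}\qquad\int_{B(z,h_n)\cap\Omega_{Mh_n}}|u_n|^2
\]
have integrals at most $Ch_n^d$ and at least $ch_n^d$, respectively. So at some $z$ the first is strictly less than a fixed multiple of the second. Such a $z$ lies within $(M+1)h_n$ of a point $x_n\in\Gamma$, and hence
\[
\int w\Big(\frac{x-x_n}{h_n}\Big)e_n(x)\,dx<C\int_{B(x_n,(M+2)h_n)}|u_n|^2 .
\]

Pass to the variable $y=(x-x_n)/h_n$, and normalize so that $u_n$ has norm one in $L^2(B(0,M+2))$. Along a subsequence, the rescaled domains converge to a half-space $\Pi$, which we take to be $\{y_d>0\}$. On these domains the coefficients converge locally uniformly to constants $A^0,\Sigma_1^0,\Sigma_2^0$. Moreover $F_n\to0$ and $v_n\rightharpoonup v$ in $L^2_{\rm loc}(\R^d)$, and $u_n\rightharpoonup u$ in $H^1_{\rm loc}(\R^d)$. By Caccioppoli's inequality, $v_n$ is bounded in $H^1_{\rm loc}(\Pi)$.

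The limits vanish outside $\Pi$ and lie in $L^2(w\,dy)$, and $u\neq0$ by Rellich's theorem. Put $P_\ell=-\operatorname{div}(A^0\nabla\,\cdot)-\omega\Sigma_\ell^0$. Using \eqref{ext} for the first equation, we get
\begin{equation}\label{lim}
P_1u=(\Sigma_1^0-\Sigma_2^0)v\ \text{ in }\R^d,\qquad P_2v=0\ \text{ in }\Pi .
\end{equation}

We show that $u=0$, which is a contradiction. The symbol of $P_\ell$ has no real zero. As a quadratic polynomial in $\xi_d$, its roots have a real sum. So exactly one root $r_\ell(\xi')$ lies in the upper half-plane, and it is smooth in $\xi'$. Let $\psi$ be a function whose partial Fourier transform in $y'=(y_1,\dots,y_{d-1})$ is in $C_c^\infty(\R^d)$, and let $\varphi_0=(P_1P_2)^{-1}\psi\in\mathcal S(\R^d)$. Let $\varphi_1$ have the same Cauchy data as $\varphi_0$ on $y_d=0$, and let its partial Fourier transform solve
\[
(-i\partial_d-r_1(\xi'))(-i\partial_d-r_2(\xi'))\hat\varphi_1=0 .
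\]
Then $\hat\varphi_1$ is smooth, has compact support in $\xi'$, and decays exponentially with all its derivatives as $y_d\to+\infty$. Thus $\varphi_0-\varphi_1$ coincides in $\bar\Pi$ with some $\varphi\in\mathcal S(\R^d)$ such that
\[
P_1P_2\varphi=\psi\ \text{ in }\Pi,\qquad\varphi=\partial_d\varphi=0\ \text{ on }\partial\Pi .
\]
Because of the boundary conditions, $\varphi|_\Pi$ is a limit of functions of $C_c^\infty(\Pi)$ in the $H^2$ norm with weight $w^{-1}$. Therefore \eqref{lim} gives
\[
\int u\psi=\int u\,P_1P_2\varphi=(\Sigma_1^0-\Sigma_2^0)\int_\Pi v\,P_2\varphi=0 .
\]
These $\psi$ are dense in $\mathcal S(\R^d)$, so $u=0$. \qed

\section{The Weyl law for the transmission eigenvalues}\label{s4}

In this section only \eqref{H1} and \eqref{H2} are assumed, and $t=h^{-2}$ is large.

\subsection{The operators $T$ and $T_0$}
Let $\cB_h^0$ be given by the same expression as $\cB_h$, on the domain $[\cV\cap H^1_0(\Omega)]^2$. It satisfies the analogue of \eqref{adj}. Define
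\[
T=(\cB_h+1)^{-1},\qquad T_0=(\cB^0_h+1)^{-1}=\begin{pmatrix}R_1&R_1\Sigma_1^{-1}qR_2\\0&R_2\end{pmatrix}.
\]
Here $R_\ell=(h^2\Sigma_\ell^{-1}L+1)^{-1}$ is the Dirichlet resolvent. It is self-adjoint in $L^2(\Omega,\Sigma_\ell dx)$, with $0\le R_\ell\le I$. By Proposition \ref{pro-reg}(i), $\|T\|+\|T_0\|\le C$.

\begin{lemma}\label{lem-S}
Let $0<p\le1$. For every sufficiently large integer $m$, the operators $T^m$ and $T_0^m$ are of trace class, and
\[
\|T^m-T_0^m\|_p^p\le C_{p,m}\,\fm(t).
\]
\end{lemma}

\begin{proof}
Let $S$ be $T$ or $T_0$, and take $\kappa$ from Lemma \ref{lem-int} with $\omega=-1$. By \eqref{i2}, $\|W_aSW_{-a}\|\le C$ for $0\le a\le\kappa$. The same holds for $\widetilde S$, so by \eqref{adj} the bound extends to $|a|\le\kappa$. By \eqref{i3}, the entries $Z=W_aS_{1j}W_{-a}$ of the first row satisfy the hypothesis of \eqref{KSS}. Hence, for fixed $-\kappa\le b<a\le\kappa$,
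\[
\|W_bS_{1j}W_{-a}\|_\gamma^\gamma\le C\fm(t),\qquad j=1,2 .
\]
Since $S_{22}^*=\widetilde S_{11}$, the same bound holds for $W_bS_{22}W_{-a}$. The remaining entry $W_bS_{21}W_{-a}$ is uniformly bounded.

In a product of two $2\times2$ matrices, no term contains two entries of index $(2,1)$. Writing $W_bS^2W_{-a}=(W_bSW_{-c})(W_cSW_{-a})$ with $b<c<a$, we deduce that $\|W_bS^2W_{-a}\|_\gamma^\gamma\le C\fm(t)$. Fix an integer $k\ge\gamma/p$ and divide $[b,a]$ into $k$ equal intervals. H\"older's inequality gives $\|W_bS^{2k}W_{-a}\|_{\gamma/k}^{\gamma/k}\le C\fm(t)$. This operator is uniformly bounded and $p\ge\gamma/k$, so
\begin{equation}\label{Sp}
\|W_bS^{2k}W_{-a}\|_p^p\le C\fm(t).
\end{equation}

Let $E=T-T_0$. Its range consists of solutions of \eqref{sys} with $F=0$, so $\|W_\kappa E\|\le C$ by \eqref{i2}. The same argument for $\widetilde T-\widetilde T_0$ gives $\|EW_\kappa\|\le C$. For $m\ge4k+1$, write
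\[
T^m-T_0^m=\sum_{j=0}^{m-1}T^jE\,T_0^{m-1-j}.
\]
Each term is a product of uniformly bounded operators and one of
\[
(T^{2k}W_{-\kappa})(W_\kappa E),\qquad (EW_\kappa)(W_{-\kappa}T_0^{2k}).
\]
The estimate now follows from \eqref{Sp}. All entries of $T_0$ map into $H^1_0(\Omega)$, so $\|T_0\|_\gamma<\infty$. Thus $T_0^m$ is of trace class, and so is $T^m$.
\end{proof}

In particular a power of $T$ is compact. Hence the spectrum of $\cB$ consists of isolated eigenvalues of finite algebraic multiplicity, and its resolvent is meromorphic.

\subsection{A perturbation determinant}
Fix $0<\alpha<1/2$, let $p=\alpha/2$, and let $m$ be as in Lemma \ref{lem-S}. For $\mu=x+iy$ define
\[
D(\mu)=\frac{\det(I-\mu T^m)}{\det(I-\mu T_0^m)}=\det(I-K(\mu)),\qquad K(\mu)=\mu\,(T^m-T_0^m)(I-\mu T_0^m)^{-1}.
\]
Let $(\lambda_j^0)$ be the Dirichlet eigenvalues counted by $\cN_0$, and put $\zeta_j=1+\lambda_j/t$ and $\zeta_j^0=1+\lambda_j^0/t$. Since $T_0$ is triangular,
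\begin{equation}\label{riesz}
\Delta\log|D|=2\pi({\bf n}-{\bf n}_0)
\end{equation}
in the sense of distributions, where ${\bf n}$ and ${\bf n}_0$ are the counting measures of the sequences $(\zeta_j^m)$ and $((\zeta_j^0)^m)$. The measure ${\bf n}_0$ is carried by $[1,\infty)$.

For $0\le\xi\le1$ and $y\neq0$ we have $|1-\mu\xi|\ge|y|/|\mu|$. Thus $\|(I-\mu R_\ell^m)^{-1}\|\le|\mu|/|y|$, and by triangularity
\begin{equation}\label{res0}
\|(I-\mu T_0^m)^{-1}\|\le C(1+|\mu|)^3y^{-2}.
\end{equation}
Using $\log(1+s)\le s^p/p$, Lemma \ref{lem-S} and \eqref{det}, we obtain
\begin{equation}\label{upper}
\log|D(\mu)|\le\sum_j\log\big(1+s_j(K(\mu))\big)\le C\fm(t)\,(1+|\mu|)^{2\alpha}|y|^{-\alpha}.
\end{equation}
The next lemma takes the place of an eigenvalue-free region.

\begin{lemma}\label{lem-L1}
For $R\ge1$ and $0<\eps\le1$,
\[
\iint_{|\mu|<R}\frac{\big|\log|D(\mu)|\big|}{(\eps+|y|)^2}\,dx\,dy\le C_R\,\eps^{-1-\alpha}\fm(t).
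\]
\end{lemma}

\begin{proof}
We treat $y>0$; the lower half-plane is handled in the same way. As $T$ and $T_0$ are uniformly bounded, there is $\rho>0$, independent of $t$, with $\|K(i\rho)\|\le1/2$ and $\|K(i\rho)\|_1\le C\fm(t)$. Hence
\begin{equation}\label{lower}
\log|D(i\rho)|\ge-2\|K(i\rho)\|_1\ge-C\fm(t).
\end{equation}

Let $0<y\le\rho/2$. The function $D$ is holomorphic in $\{\operatorname{Im}\mu\ge y\}$, and by \eqref{upper} its order there is at most $2\alpha<1$. So $\log|D|$ is majorized by its Poisson integral:
\[
\log|D(i\rho)|\le\frac1\pi\int_\R\frac{\rho-y}{x^2+(\rho-y)^2}\,\log|D(x+iy)|\,dx .
\]
By \eqref{upper}, the positive part of $\log|D|$ contributes at most $C\fm(t)y^{-\alpha}$ to this integral. By \eqref{lower}, the negative part obeys the same bound. Therefore
\[
\int_{-R}^R\big|\log|D(x+iy)|\big|\,dx\le C_R\,\fm(t)\,y^{-\alpha},\qquad 0<y\le\rho/2 .
\]
Since $\int_0^\infty y^{-\alpha}(\eps+y)^{-2}dy=C\eps^{-1-\alpha}$, this settles the region $y\le\rho/2$.

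The functions $\fm(t)^{-1}\log|D|$ are subharmonic in $\{y>0\}$, locally uniformly bounded above, and bounded below at $i\rho$. Such a family is bounded in $L^1_{\rm loc}(\{y>0\})$ \cite[Theorem 4.1.9]{Ho}. This settles the region $y\ge\rho/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We may assume $\alpha<1/2$. Let $0<\eps<1/8$ and write $\mathcal R=\eps^{-1-\alpha}\fm(t)$. Let $\psi$ be smooth and supported in a fixed disc, with $|\Delta\psi|\le C(\eps+|y|)^{-2}$. By \eqref{riesz} and Lemma \ref{lem-L1},
\begin{equation}\label{test}
\Big|\int\psi\,d{\bf n}-\int\psi\,d{\bf n}_0\Big|\le C\mathcal R .
\end{equation}
For a closed set $X\subset\{|y|\le\eps\}$, let $X^\eps$ be its closed $\eps$-neighbourhood in $\mathbb C$. Mollification gives a smooth function $\psi_X$ with $1_X\le\psi_X\le1_{X^\eps}$ and $|\nabla^k\psi_X|\le C\eps^{-k}$ for $k=1,2$. It is supported in $\{|y|\le2\eps\}$, so $|\Delta\psi_X|\le C(\eps+|y|)^{-2}$.

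\medskip\noindent{\it Step 1: most eigenvalues are close to the positive axis.}
Apply \eqref{test} to $\psi=\phi\,(1-\psi_{[1,\infty)})$, where $\phi\ge0$ is a fixed cutoff equal to $1$ on $\{|\mu|\le2^m\}$. As $\int\psi\,d{\bf n}_0=0$, at most $C\mathcal R$ indices satisfy $|\zeta_j|\le2$ and $\dist(\zeta_j^m,[1,\infty))>\eps$. The same holds with $m+1$ in place of $m$.

Call $j$ \emph{good} if $|\zeta_j|\le2$ and both $\zeta_j^m$ and $\zeta_j^{m+1}$ are within $\eps$ of $[1,\infty)$. All but $C\mathcal R$ of the indices with $|\zeta_j|\le2$ are good. For a good index, $|\zeta_j|\ge1-\eps$. Writing $\zeta_j=\zeta_j^{m+1}/\zeta_j^m$, we also get $|\arg\zeta_j|\le2\arcsin\eps\le\pi\eps$. Thus
\begin{equation}\label{good}
\big|\lambda_j/t-(|\zeta_j|-1)\big|\le7\eps,\qquad\dist(\lambda_j,[0,\infty))\le8\eps t .
\end{equation}
Since $|\lambda_j|\le t$ implies $|\zeta_j|\le2$, this proves \eqref{off} with $8\eps$ in place of $\eps$.

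\medskip\noindent{\it Step 2: the upper bound.}
Let $X=[1,2^m]$. If $j$ is good, then $\zeta_j^m\in X^\eps$. By \eqref{test} with $\psi=\psi_{X^\eps}$,
\[
\cN(t)\le{\bf n}(X^\eps)+C\mathcal R\le{\bf n}_0(X^{2\eps})+C\mathcal R\le\cN_0((1+2\eps)t)+C\mathcal R .
\]

\medskip\noindent{\it Step 3: the lower bound.}
Let $X=[1,(2-8\eps)^m]$. By \eqref{test} with $\psi=\psi_X$,
\[
\cN_0((1-8\eps)t)={\bf n}_0(X)\le{\bf n}(X^\eps)+C\mathcal R .
\]
If $\zeta_j^m\in X^\eps$, then $|\zeta_j|\le2-7\eps$. If $j$ is also good, \eqref{good} gives $|\lambda_j|\le t$. Hence ${\bf n}(X^\eps)\le\cN(t)+C\mathcal R$. Replacing $\eps$ by $\eps/8$ completes the proof. \qed

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}
Birman and Solomyak \cite{BS} proved the Weyl law for the Dirichlet problem on any bounded open set, for a class of measurable coefficients that includes \eqref{H1}. It states that $\cN_0(t)={\bf c}\,t^{d/2}+o(t^{d/2})$. Divide \eqref{comp} by $t^{d/2}$, let $t\to\infty$ using \eqref{msize}, and then let $\eps\to0$. This gives the asymptotics of $\cN$.

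An eigenvalue with $t/2<|\lambda_j|\le t$ and $|\arg\lambda_j|\ge\theta$ is at distance more than $\frac t2\sin\theta$ from $[0,\infty)$. So \eqref{off} implies
\[
\cN_\theta(t)\le\cN(t_0)+C_\theta\sum_{k\ge0,\ 2^{-k}t\ge t_0}\fm(2^{-k}t).
\]
By \eqref{msize}, this completes the proof of Theorem \ref{thm1} and gives Corollary \ref{cor}(i).

For Corollary \ref{cor}(ii), we recall Courant's bracketing argument \cite[Chapter VI]{CH}. Consider a cube of side $r\ge2h$ and constant coefficients satisfying \eqref{H1}. Its Dirichlet and Neumann counting functions at $t$ equal the Weyl term up to an error $O((r/h)^{d-1}\log(r/h))$, uniformly in the coefficients. To see this, change variables linearly to get the Laplacian on a parallelepiped, and fill it with maximal dyadic cubes of side $\ell\ge ch$. There are $O((r/\ell)^{d-1})$ cubes of side $\ell$, each with an error $O((\ell/h)^{d-1})$. What is left consists of $O((r/h)^{d-1})$ convex cells of diameter at most $c\sqrt d\,h$. For small $c$, each has just one Neumann eigenvalue $\le t$, by the Poincar\'e inequality for convex sets \cite{PW}.

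Now cover $\Omega$ by a grid of cubes of side $r=t^{-1/4}$. Freezing the coefficients on each cube changes Rayleigh quotients by a factor $1+O(r)$, and the cubes meeting $\Gamma$ have total volume $O(r)$. Dirichlet--Neumann bracketing therefore gives
\[
\cN_0(t)={\bf c}\,t^{d/2}+O(t^{d/2-1/4}\log t).
\]
Since $\fm(t)=O(t^{(d-1)/2})$, it remains to apply \eqref{comp} with $\eps=t^{-1/4}$. \qed

\subsection{Proof of Proposition \ref{pro-ex}}
In the unit ball, take $\lambda=k^2$ and look for $u_1$ and $u_2$ proportional to $|x|^{-1}\sin(3k|x|/2)$ and $|x|^{-1}\sin(k|x|)$. Their Cauchy data can be matched nontrivially when
\[
\tfrac32\cos\tfrac{3k}2\,\sin k-\sin\tfrac{3k}2\,\cos k=\sin^3\tfrac k2\,\big(4\sin^2\tfrac k2-5\big)
\]
vanishes. This happens at $k_0=\pi+2i\log\frac{1+\sqrt5}2$, and $k_0^2$ is not real. Let $\Omega$ be a union of disjoint balls of radii $n^{-1/s}$, $n\ge1$. They fit in a bounded set because $\sum n^{-3/s}<\infty$. We have
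\[
|\Omega_r|\le C\sum_n\min\{n^{-3/s},\,r\,n^{-2/s}\}\le Cr^{3-s}.
\]
By scaling and extension by zero, $k_0^2\,n^{2/s}$ is an eigenvalue for every $n$. \qed

\section{Completeness of the generalized eigenfunctions: proof of Theorem \ref{thm3}}\label{s5}

Let $\Phi\in\cH$ be orthogonal to all generalized eigenfunctions, and let $\Psi\in\cV_0\times\cV$. The coefficients of the principal parts of the resolvent take their values in the generalized eigenspaces. So
\[
G(\lambda)=\big((\cB-\lambda)^{-1}\Psi,\Phi\big)_\cH
\]
is entire. The following estimate shows that its growth is governed by the boundary layer rather than by the volume.

\begin{lemma}\label{lem-G}
Assume \eqref{H1} and \eqref{H2}. For large $t$, $\ \sup_{|\lambda|\le t}\log|G(\lambda)|\le C(1+\fm(t))$.
\end{lemma}

\begin{proof}
Use the notation of Section \ref{s4} with $\alpha=1/4$, and put $\zeta=1+\lambda/t$ and $\mu=\zeta^m=x+iy$. When $y\ne0$ and $D(\mu)\ne0$,
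\[
(\cB_h-h^2\lambda)^{-1}=T(I-\zeta T)^{-1}=\Big(\sum_{k=0}^{m-1}\zeta^kT^{k+1}\Big)(I-\mu T_0^m)^{-1}(I-K(\mu))^{-1}.
\]
By \eqref{scale}, \eqref{det}, \eqref{res0} and \eqref{upper}, for almost every $\zeta$ with $2\le|\zeta|\le4$,
\[
\log^+|G(\lambda)|\le C(1+\fm(t))\,|y|^{-\alpha}+\big|\log|D(\mu)|\big| .
\]
On this annulus the map $\zeta\mapsto\zeta^m$ is $m$-to-one, with Jacobian bounded below. So Lemma \ref{lem-L1} with $\eps=1$ bounds the area integral of $\log^+|G|$ over the annulus by $C(1+\fm(t))$. The sub-mean value inequality gives the same bound pointwise on $|\zeta|=3$. The maximum principle extends it to the disc $|\zeta|\le3$, which contains $\{|\lambda|\le t\}$.
\end{proof}

By Lemma \ref{lem-G} and \eqref{msize}, $G$ has order at most $s/2$, where $s=1$ in case (a), $s=2$ in case (b), and $s=d$ in case (c). By \eqref{scale}, $G$ is bounded on every ray whose direction is regular. Proposition \ref{pro-reg} and the openness of the set of regular directions provide finitely many such rays that divide the plane into sectors of opening less than $2\pi/s$:
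\begin{itemize}
\item in case (a), take $-1$ and one nearby direction;
\item in case (b), take $-1$ and $e^{\pm i(\pi/2-\eps)}$ with $\eps>0$ small;
\item in case (c), take any sufficiently fine finite set of directions different from $1$.
\end{itemize}
By the Phragm\'en--Lindel\"of theorem, $G$ is bounded, hence constant. As $\lambda\to-\infty$,
\[
(\cB-\lambda)^{-1}\Psi=\lambda^{-1}\big((\cB-\lambda)^{-1}\cB\Psi-\Psi\big)\longrightarrow0 ,
\]
so $G\equiv0$. Fix $\lambda$ in the resolvent set. The vectors $(\cB-\lambda)^{-1}\Psi$, $\Psi\in\cV_0\times\cV$, are dense in $\cH$, because $\cV_0\times\cV$ is dense and the resolvent is bounded with dense range. Hence $\Phi=0$.

Finally, in case (c) the compact arc $\{|\omega|=1,\ |\arg\omega|\ge\theta\}$ consists of regular directions. By a Neumann series and a finite covering, $\cB_h-\omega$ is invertible for all $\omega$ in this arc once $h$ is small. Thus $\cN_\theta$ is bounded. \qed

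\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on elliptic boundary value problems}, Van Nostrand, 1965.

\bibitem{An} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc.} (2) 34 (1986), 274--290.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Spectral asymptotics of nonsmooth elliptic operators. I, \emph{Trans. Moscow Math. Soc.} 27 (1972), 1--52.

\bibitem{BP} E. Bl{\aa}sten and L. P\"aiv\"arinta, Completeness of generalized transmission eigenstates, \emph{Inverse Problems} 29 (2013), 104002.

\bibitem{BGK} A. Borichev, L. Golinskii and S. Kupin, A Blaschke-type condition and its application to complex Jacobi matrices, \emph{Bull. London Math. Soc.} 41 (2009), 117--123.

\bibitem{CCH} F. Cakoni, D. Colton and H. Haddar, \emph{Inverse scattering theory and transmission eigenvalues}, SIAM, 2016.

\bibitem{CV} F. Cakoni and M. S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.

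\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of mathematical physics}, Vol. I, Interscience, 1953.

\bibitem{Fa} M. Faierman, The interior transmission problem: spectral theory, \emph{SIAM J. Math. Anal.} 46 (2014), 803--819.

\bibitem{FN} J. Fornerod and H.-M. Nguyen, The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions without complementing conditions, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, AMS, 1969.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Ki} A. Kirsch, A note on Sylvester's proof of discreteness of interior transmission eigenvalues, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 377--382.

\bibitem{MM} A. S. Markus and V. I. Matsaev, Comparison theorems for spectra of linear operators and spectral asymptotics, \emph{Trudy Moskov. Mat. Obshch.} 45 (1982), 133--181.

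\bibitem{NN1} H.-M. Nguyen and Q.-H. Nguyen, Discreteness of interior transmission eigenvalues revisited, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No. 51.

\bibitem{NN2} H.-M. Nguyen and Q.-H. Nguyen, The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions, \emph{J. Funct. Anal.} 281 (2021), 109146.

\bibitem{PW} L. E. Payne and H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, \emph{Arch. Rational Mech. Anal.} 5 (1960), 286--292.

\bibitem{PV} V. Petkov and G. Vodev, Asymptotics of the number of the interior transmission eigenvalues, \emph{J. Spectr. Theory} 7 (2017), 1--31.

\bibitem{R1} L. Robbiano, Spectral analysis of the interior transmission eigenvalue problem, \emph{Inverse Problems} 29 (2013), 104001.

\bibitem{R2} L. Robbiano, Counting function for interior transmission eigenvalues, \emph{Math. Control Relat. Fields} 6 (2016), 167--183.

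\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., AMS, 2005.

\bibitem{Sy} J. Sylvester, Discreteness of transmission eigenvalues via upper triangular compact operators, \emph{SIAM J. Math. Anal.} 44 (2012), 341--354.

\bibitem{V1} G. Vodev, High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues, \emph{Anal. PDE} 11 (2018), 213--236.

\bibitem{V2} G. Vodev, Interior transmission problems with coefficients of low regularity, arXiv:2303.17199.

\end{thebibliography}

\end{document}
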